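\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{col}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\n}{\mathbf n}
\newcommand{\vv}{\mathbf v}
\newcommand{\uu}{\mathbf u}
\newcommand{\RR}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\En}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1.}\ }

\begin{document}

\title[Generic uniqueness beyond blowup]{Generic uniqueness beyond blowup for a wave system of nematic liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-dimensional wave system for a nematic director with equal splay and twist constants, with or without damping. Its smooth solutions can blow up, and the known uniqueness theorems impose extra balance laws on the continuation. We prove that for generic data the total energy inequality is enough. For an open dense set of smooth data, the solution has only finitely many singular points in a given time strip. It is the only weak solution satisfying the energy inequality, and it is stable in the energy norm, although blowup occurs for an open set of these data. Global existence, uniqueness and stability also hold for a dense $G_\delta$ set of finite-energy data.
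\end{abstract}
\maketitle

\section{Introduction}

When rotational inertia is taken into account, the director $\n\in\mathbb S^2$ of a nematic liquid crystal obeys \cite{AH,Sa}
\[
\n_{tt}+\mu\n_t+\frac{\delta W_{OF}}{\delta\n}=\lambda\n,\qquad |\n|=1 .
\]
Here $\mu\ge0$ is the damping coefficient, and
\[
W_{OF}=\tfrac\alpha2(\nabla\cdot\n)^2+\tfrac\beta2(\n\cdot\nabla\times\n)^2+\tfrac\gamma2|\n\times(\nabla\times\n)|^2
\]
is the Oseen--Frank energy density. In one space dimension, with $\alpha=\beta$, the equation becomes
\begin{equation}\label{eq}
\n_{tt}+\mu\n_t-(c^2\n_x)_x=\bigl(c^2|\n_x|^2-|\n_t|^2\bigr)\n-c\,|\n_x|^2\,\nabla c,
\end{equation}
where $\nabla c$ is the gradient on the sphere of the wave speed $c=c(\n)$, and
\begin{equation}\label{OF}
c^2(\n)=\alpha+(\gamma-\alpha)n_1^2 .
\end{equation}

Smooth solutions of \eqref{eq} can develop an infinite gradient in finite time. This was shown by Glassey, Hunter and Zheng \cite{GHZ} for $\mu=0$, and by Chen and Zheng \cite{CZ} for every $\mu>0$. The latter paper also constructs global weak solutions. The basic remaining question is what determines the solution after blowup.

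For planar fields $\n=(\cos u,\sin u,0)$ and $\mu=0$ there are two competing theories. Dissipative solutions \cite{ZZ03,ZZ05,BH} discard the energy that reaches a singularity. Conservative solutions \cite{BZ,HR} give it back. Both satisfy the energy inequality. Accordingly, the uniqueness theorems of Bressan, Chen and Zhang \cite{BCZ} for planar fields, and of Cai, Chen and Du \cite{CCD} for \eqref{eq} with $\mu=0$, are proved within the conservative class. They assume separate balance laws for the energies of the forward and backward waves. Some such condition has been regarded as necessary for \eqref{eq} as well; see the introduction of \cite{CCS}.

We show that for generic data no such condition is needed once the director is free to leave the plane. The proofs do not use the form \eqref{OF}. So we let $\n$ take values in $\mathbb S^k$, where $k\ge2$, and we let $c$ be any smooth function on $\mathbb S^k$ with $0<C_L\le c\le C_U$.

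Fix a smooth map $\n_*:\RR\to\mathbb S^k$ that is constant on each of the half-lines $\pm x\ge1$. For an integer $s\ge1$ let
\[
\X^s=\bigl\{(\n_0,\vv_0):\ \n_0-\n_*\in H^s,\ \vv_0\in H^{s-1},\ |\n_0|=1,\ \n_0\cdot\vv_0=0\bigr\}.
\]
This is a complete metric space with the $H^s\times H^{s-1}$ distance, and $\X^1$ is the energy space. A \emph{weak solution} with data $(\n_0,\vv_0)\in\X^1$ is a continuous map $\n$ into $\mathbb S^k$ such that
\begin{itemize}
\item[1.] $t\mapsto(\n_t,\n_x)(t)$ is weakly continuous in $L^2(\RR)$, and $(\n,\n_t)(0)=(\n_0,\vv_0)$;
\item[2.] equation \eqref{eq} holds in distributions.
\end{itemize}
It is \emph{admissible} if, for all $t$,
\begin{equation}\label{EI}
\En(t)+\mu\int_0^t\!\!\int|\n_t|^2\,dx\,dt'\le\En(0),\qquad
\En(t)=\frac12\int\bigl(|\n_t|^2+c^2|\n_x|^2\bigr)dx .
\end{equation}
No local energy inequality, one-sided bound or extra integrability is required. We compare solutions by
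\[
d_T(\n,\n')=\sup_{0\le t\le T}\bigl(\|\n-\n'\|_{H^1}+\|\n_t-\n'_t\|_{L^2}\bigr).
\]

Our first result describes generic singularities.

\begin{thm}\label{T1}
Let $s\ge4$ and $T>0$. There is an open dense set $\mathcal U_T\subset\X^s$ such that each datum in $\mathcal U_T$ has a weak solution $\bar\n$ on $[0,T]\times\RR$ that satisfies \eqref{EI} with equality and is $C^2$ outside a finite set $\Sigma$.

If $k\ge3$, then $\Sigma$ is empty. If $k=2$ and $c$ is not constant, then the gradient of $\bar\n$ is unbounded for all data in a nonempty open subset of $\mathcal U_T$.
\end{thm}

The main result is that these singularities cause no loss of uniqueness.

\begin{thm}\label{T2}
For data in $\mathcal U_T$, the solution $\bar\n$ is the only admissible weak solution on $[0,T]$. More generally, if $\n^m$ are admissible weak solutions whose data converge in $\X^1$ to those of $\bar\n$, then $d_T(\n^m,\bar\n)\to0$.
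\end{thm}

\begin{thm}\label{T3}
There is a dense $G_\delta$ set $\mathcal G\subset\X^1$ with the following properties. Each datum in $\mathcal G$ has exactly one global admissible weak solution $\n$. This solution is continuous in time with values in $\X^1$ and satisfies \eqref{EI} with equality. If $\n^m$ are global admissible weak solutions whose data converge in $\X^1$ to those of $\n$, then $d_T(\n^m,\n)\to0$ for every $T$.
\end{thm}

There is also a consequence for all data, including planar ones.

\begin{col}\label{C1}
Let $k=2$ and let $c$ be given by \eqref{OF}. There is exactly one way to assign a global admissible weak solution to every datum in $\X^1$ so that the assignment is continuous for locally uniform convergence of solutions. It is the solution of Chen and Zheng.
\end{col}

The reason behind these results is geometric. Put $R=\n_t+c\n_x$. When $R$ is large, the inverted variable $R/|R|^2$ moves along backward characteristics with velocity close to $-\nabla c/(4c)$. Blowup means that it hits the origin. This is one condition for planar fields, so generic singularities form curves \cite{BC}. On $\mathbb S^2$ it is two conditions, so they are points. This sharpens the generic piecewise smoothness proved in \cite{CCD} for $\mu=0$. A second component is also known to prevent focusing in the systems of \cite{GHR,GR}. There the cause is a positive density, whereas here blowup survives.

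The harder part is to compare $\bar\n$ with an arbitrary weak solution. The Lipschitz norm of $\bar\n$ is not integrable in time near a singular point, so the relative energy method \cite{Da} fails there. We show instead that one component of $R$ stays bounded above near such a point, for \emph{every} weak solution. It follows that no energy can be lost there. The total energy inequality then shows that none is created either. This restores the balance laws of the conservative theory, and a comparison in characteristic coordinates finishes the proof. We make no claim about the case $\alpha\ne\beta$.

Section \ref{S2} collects the balance laws and the known tools. Section \ref{S3} treats the system in characteristic coordinates, and Section \ref{S4} proves Theorem \ref{T1}. Sections \ref{S5} and \ref{S6} prove Theorem \ref{T2}. Section \ref{S7} deals with the energy space.

\section{The balance laws}\label{S2}

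Extend $c$ to $\RR^{k+1}\setminus\{0\}$ as a homogeneous function of degree zero, and put
\[
\om=\frac{\nabla c}{4c},\qquad R=\n_t+c\n_x,\qquad S=\n_t-c\n_x,
\]
\[
\p_\mp=\p_t\mp c\,\p_x,\qquad L_\mp f=f_t\mp(cf)_x,\qquad \la z\ra=\sqrt{1+|z|^2}.
\]
Then $\om,R,S$ are orthogonal to $\n$, and
\[
\p_-\n=S,\qquad c_x=2\om\cdot(R-S),\qquad \En=\tfrac14\textstyle\int(|R|^2+|S|^2)\,dx .
\]
The reflection $x\mapsto-x$ exchanges $R$ and $S$, so we often state only one of two symmetric facts.

For $P=(j,\ell,e)$ and $Q=(\hat j,\hat\ell,\hat e)$ in $\RR\times\RR^{k+1}\times\RR$, define the bilinear map $B(P,Q)=(B_0,B_1,B_2)$, which also depends on $\n$, by
\begin{equation}\label{B}
\begin{split}
B_0&=2\om\cdot(j\hat\ell-\hat j\ell),\\
B_1&=-(\ell\cdot\hat\ell)\frac{\n}{|\n|^2}-(e\hat j+\hat ej-2\ell\cdot\hat\ell)\,\om
+2(\om\cdot\hat\ell)\ell-2(\om\cdot\ell)\hat\ell-\frac\mu2(\hat j\ell+j\hat\ell),\\
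B_2&=2\om\cdot(e\hat\ell-\hat e\ell)-\mu(e\hat j+\ell\cdot\hat\ell).
\end{split}
\end{equation}
With $W=(1,R,|R|^2)$ and $\hat W=(1,S,|S|^2)$, smooth solutions satisfy
\begin{equation}\label{BL}
L_-W=B(W,\hat W),\qquad L_+\hat W=B(\hat W,W).
\end{equation}
The first component is an identity. The second is equivalent to \eqref{eq}, also for weak solutions, because $(c\n_x)_t-(c\n_t)_x=c_t\n_x-c_x\n_t$ for $H^1$ maps. The third is the energy law for one family, and \emph{may fail for weak solutions}.

In nonconservative form, $\p_-R=V$, where $V=B_1+c_xR$. Explicitly,
\begin{align}
V&=2(\om\cdot R)(R-S)-|R-S|^2\om-(R\cdot S)\n-\tfrac\mu2(R+S),\label{V}\\
2R\cdot V&=2(\om\cdot R)(|R|^2-|S|^2)-\mu(|R|^2+R\cdot S)=B_2+c_x|R|^2 .\label{RV}
\end{align}
We write $\hat V$ for $V$ with $R$ and $S$ exchanged.

Weak solutions with bounded energy are uniformly H\"older continuous with exponent $1/2$ in $(t,x)$. By \eqref{BL}, the maps $t\mapsto(R,S)(t)$ are equicontinuous for the weak topology of $L^2$.

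We use the renormalization lemma of DiPerna and Lions in the following form.

\begin{lem}\label{ren}
Let $c(t,x)$ be continuous, with $c_x\in L^q_{loc}$ and $1<q<\infty$. Let $f\in L^{q'}_{loc}$ satisfy $L_-f\in L^1_{loc}$, and define $\p_-f=L_-f+c_xf$. Then
\[
\p_-F(f)=\nabla F(f)\cdot\p_-f
\]
for every $F\in C^1$ with bounded gradient. If $f$ is scalar and $L_-f\le0$, then $L_-f_+\le0$.

If $c_x,f\in L^\infty_tL^2_x$, $L_-f\in L^1$, and $f$ is weakly continuous in time, these relations may be integrated between any two times, with the values of $F(f)$ or $f_+$ as boundary terms.
\end{lem}

\begin{proof}
Mollify in $x$. The commutator $(cf_\e)_x-((cf)_x)_\e$ tends to zero in $L^1_{loc}$ by \cite[Lemma II.1]{DL}. Apply the chain rule to $f_\e$ and let $\e\to0$. In the last case $f_\e$ is absolutely continuous in time and $f_\e(t)\to f(t)$ for every $t$, which gives the boundary terms. For $f_+$, approximate the positive part by nondecreasing functions $F$ with $zF'(z)-F(z)\to0$ uniformly.
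\end{proof}

For $q=2$ we also use the product rule with smooth functions of $\n$. It follows by approximation in $H^1$.

We finish with the existence theory. For $\mu=0$, see \cite{ZZ10,CZZ}. For $\mu\ge0$, $k=2$ and the speed \eqref{OF}, Theorems 1.2 and 1.3 of \cite{CZ} assign to every finite-energy datum a global weak solution with $\En(t)\le\En(0)$. They show that these solutions converge locally uniformly when the data converge in the energy norm. We use this result only for Corollary \ref{C1}.

\section{The system in characteristic coordinates}\label{S3}

Label the backward characteristic that starts from $x$ by $X=x$, and the forward one by $Y=-x$. Define $j,\hat j$ by
\begin{equation}\label{tx}
c\,dt+dx=j\,dX,\qquad c\,dt-dx=\hat j\,dY,
\end{equation}
and put $P=jW$, $Q=\hat j\hat W$. The first law in \eqref{BL} says that
\[
d\bigl(W(c\,dt+dx)\bigr)=B(W,\hat W)\,dt\wedge dx,
\]
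and $dt\wedge dx=\frac{j\hat j}{2c}\,dY\wedge dX$. So, wherever the change of variables is regular, \eqref{BL} is equivalent to
\begin{equation}\label{SL}
2c\,P_Y=B(P,Q),\qquad 2c\,Q_X=B(Q,P),\qquad 2c\,\n_Y=\hat\ell .
\end{equation}
We solve \eqref{SL} in $\Omega^+=\{X+Y\ge0\}$, with
\begin{equation}\label{BD}
(P,Q,\n)(x,-x)=(W,\hat W,\n)\big|_{(t,x)=(0,x)} .
\end{equation}
Up to relabelling, this is the semi-linear system of \cite{CZ}. The method is due to Bressan and Zheng \cite{BZ}, and the bilinear form is close to that of \cite{HR}. We write $R_0,S_0$ for the initial values of $R,S$, and introduce the $(k+1)$-dimensional cone
\[
\mathcal N_\n=\{(j,\ell,e):\ \ell\cdot\n=0,\ \ je=|\ell|^2,\ \ j+e>0\}.
\]

\begin{lem}\label{exist}
For data in $\X^s$, $s\ge4$, the problem \eqref{SL}, \eqref{BD} has a unique $C^2$ solution in $\Omega^+$. It depends continuously on the data in $C^2_{loc}$, and in a $C^1$ way on smooth parameters. It satisfies
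\[
|\n|=1,\qquad 2c\,\n_X=\ell,\qquad P,Q\in\mathcal N_\n .
\]
On each strip $X+Y\le N$, its derivatives of order at most two are bounded, and
\begin{equation}\label{far}
|P-(1,0,0)|+|Q-(1,0,0)|\le C\sup_{[-Y,X]}(|R_0|+|S_0|),
\end{equation}
where $C$ depends only on $N$ and on a bound for $|R_0|+|S_0|$.

Let $\mathcal M(X,Y)$ be the solution operator, from $(X,-X)$ to $(X,Y)$, of the linear equation $2cP'_Y=B(P',Q)$. Then $\mathcal M(X,Y)$ maps $\mathcal N_{\n_0(X)}$ into $\mathcal N_{\n(X,Y)}$.
\end{lem}

\begin{proof}
The data are bounded in $C^2$, so a contraction argument gives a solution in a thin strip. From \eqref{B} we compute
\[
\Bigl(\n_X-\frac{\ell}{2c}\Bigr)_Y=-\frac{2\hat\ell}{c}\;\om\cdot\Bigl(\n_X-\frac\ell{2c}\Bigr),
\]
so $2c\,\n_X=\ell$. Next,
\[
2c(\ell\cdot\n)_Y=\bigl(2\om\cdot\hat\ell-\tfrac\mu2\hat j\bigr)\,\ell\cdot\n-\bigl(2\om\cdot\ell+\tfrac\mu2 j\bigr)\,\hat\ell\cdot\n,
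\]
and there is a symmetric equation for $(\hat\ell\cdot\n)_X$. Hence $\ell\cdot\n=\hat\ell\cdot\n=0$ and $|\n|=1$. Finally,
\[
2c\,(je-|\ell|^2)_Y=(4\om\cdot\hat\ell-\mu\hat j)(je-|\ell|^2).
\]
Since $P$ solves a linear equation, it never vanishes. Thus $P\in\mathcal N_\n$, and likewise $Q\in\mathcal N_\n$. The last two identities hold for any $P'$ that starts in the cone, which proves the claim about $\mathcal M$.

On the cone, $|P|$ is comparable to $j+e$, and
\[
2c\bigl[(j+e)_Y+(\hat j+\hat e)_X\bigr]=-\mu(e\hat j+\hat ej+2\ell\cdot\hat\ell)\le0 .
\]
Integration over the triangle with vertex $(X,Y)$ bounds $\int|Q|\,dY$ and $\int|P|\,dX$ along its sides. Gronwall's inequality then bounds $P$ and $Q$ on every strip, so the solution is global. Derivatives and differences of solutions satisfy linear systems with bounded coefficients. This gives the remaining statements; for \eqref{far}, note that $B((1,0,0),(1,0,0))=0$ for every $\n$.
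\end{proof}

A perturbation that is small in $L^1$ acts only on its own characteristics, to leading order.

\begin{lem}\label{thin}
Let $(P,Q,\n)$ and $(P',Q',\n')$ come from data with the same $\n_0$, and with bounded velocities whose difference has compact support and $L^1$ norm at most $\e$. Then, on each strip,
\[
|\n'-\n|+\int|Q'-Q|\,dY+\bigl|P'(X,Y)-\mathcal M(X,Y)P'(X,-X)\bigr|\le C\e,
\]
where $C$ depends only on the strip and on the sup norms of $R_0,S_0,R_0',S_0'$.
\end{lem}

\begin{proof}
Let $a(N)$ be the integral of $|P'-P|+|Q'-Q|+|\n'-\n|$ over the line $X+Y=N$. The equations give $a(N)\le C\e+C\int_0^Na$, so $a\le C\e$. Integrate the equation for $Q'-Q$ in $X$ and then in $Y$. This gives $\int|Q'-Q|\,dY\le C\e$ on each vertical line. The other two bounds follow from the ordinary differential equations in $Y$.
\end{proof}

The next comparison does not depend on the size of the gradients. We state it for functions $W=(1,R,E)$ and $\hat W=(1,S,\hat E)$ in which $E,\hat E$ need not equal $|R|^2,|S|^2$.

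\begin{lem}\label{comp}
There are $\e_0,C>0$, depending only on $c$ and $\mu$, with the following property. Let $\n$ be a Lipschitz map into $\mathbb S^k$. Let $W,\hat W$ be bounded and satisfy \eqref{BL} near the characteristic triangle with base $\{t_1\}\times J$. Assume that their traces on the base satisfy $\|(W,\hat W)\|_{L^1(J)}\le\e_0$. Let $\n',W',\hat W'$ satisfy the same assumptions. Parametrize both triangles by their characteristic coordinates $(X,Y)$, which range over the same set $\Delta$. Then
\[
\sup_\Delta|(t,x,\n)-(t',x',\n')|\le C\bigl(\|\n-\n'\|_{L^\infty(J)}+\|(W-W',\hat W-\hat W')\|_{L^1(J)}\bigr),
\]
where the right side is evaluated at time $t_1$.
\end{lem}

\begin{proof}
The fields $\p_\pm$ are Lipschitz and transversal, so $(t,x)\mapsto(X,Y)$ is bi-Lipschitz. Testing \eqref{BL} with Lipschitz functions of $(X,Y)$ gives the integral form of \eqref{SL}, with the traces as data. Put
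\[
\|P\|=\int\operatorname*{ess\,sup}_Y|P|\,dX,\qquad\|Q\|=\int\operatorname*{ess\,sup}_X|Q|\,dY .
\]
Then $\|P\|+\|Q\|\le C\e_0+C\|P\|\|Q\|$, and this also holds on each part $\Delta\cap\{X+Y\le N\}$. Continuity in $N$ gives $\|P\|+\|Q\|\le C\e_0$. Let $\delta_0$ be the bracket in the statement. Subtracting the two systems gives
\begin{align*}
\|P-P'\|+\|Q-Q'\|&\le C\delta_0+C\e_0\bigl(\|P-P'\|+\|Q-Q'\|+\sup|\n-\n'|\bigr),\\
\sup|\n-\n'|&\le\delta_0+C\|Q-Q'\|+C\e_0\sup|\n-\n'| .
\end{align*}
For small $\e_0$, all these differences are at most $C\delta_0$. Finally, integrate $t_Y=\hat j/(2c)$ and $x_Y=-\hat j/2$.
\end{proof}

\section{Generic singularities: Proof of Theorem \ref{T1}}\label{S4}

We use transversality in the $(X,Y)$-plane, as Bressan and Chen did in \cite{BC}. By \eqref{SL}, the forms
\[
dt=\frac{j\,dX+\hat j\,dY}{2c},\qquad dx=\frac{j\,dX-\hat j\,dY}2
\]
are closed. They define a map $\Lambda=(t,x)$ on $\Omega^+$ with $\Lambda(x,-x)=(0,x)$. Integrating along vertical and horizontal lines gives
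\begin{equation}\label{cone}
C_Lt\le X-x\le C_Ut,\qquad C_Lt\le Y+x\le C_Ut .
\end{equation}

\step{1} Call a point of $\Omega^+$ \emph{singular} if $j=0$ or $\hat j=0$ there. If $j=0$, then $\ell=0$ and $e>0$, and the differential of $\ell$ maps $\RR^2$ into $T_\n\mathbb S^k$. We call such a point \emph{nondegenerate} if this differential is onto. We use the symmetric definition when $\hat j=0$. Let $\mathcal U_T$ be the set of data for which all singular points with $t\le T$ are nondegenerate.

By \eqref{far} and \eqref{cone}, the singular points with $t\le T$ lie in a compact set, which can be chosen locally uniformly in the data. Hence $\mathcal U_T$ is open. For data in $\mathcal U_T$ there are finitely many such points if $k=2$, and none if $k\ge3$.

\step{2} We prove that $\mathcal U_T$ is dense. Take any datum and a point $Z=(X_0,Y_0)$ with $j(Z)=0$. The operator $\mathcal M(Z)$ is invertible. So it maps the tangent space of the cone at $P(X_0,-X_0)$ onto the tangent space at $P(Z)=(0,0,e)$.

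The first space is spanned by $P(X_0,-X_0)$ and the vectors
\[
w_v=(0,\,v,\,2R_0(X_0)\cdot v),\qquad v\perp\n_0(X_0).
\]
The second consists of all $(0,\ell',e')$ with $\ell'\perp\n(Z)$. Therefore the middle components of the vectors $\mathcal M(Z)w_v$ span $T_{\n(Z)}\mathbb S^k$.

Take $\phi\in C_c^\infty(\RR)$ with $\phi(0)=1$, and add to $\vv_0$ the field
\[
\theta\,\phi\Bigl(\frac{x-X_0}\e\Bigr)\bigl(v-(v\cdot\n_0)\n_0\bigr).
\]
By Lemma \ref{thin}, $\p_\theta P(Z)=\mathcal M(Z)w_v+O(\e)$ at $\theta=0$. For small $\e$ we thus obtain $k$ perturbations for which the vectors $\p_\theta\ell(Z)$ span $T_{\n(Z)}\mathbb S^k$. This property is open.

By compactness, one finite family of perturbations, with parameter $\theta\in\RR^N$, serves for all singular points of both families with $t\le T$ and for all small $\theta$. Apply Sard's theorem in local frames of $T\mathbb S^k$. It shows that the perturbed datum lies in $\mathcal U_T$ for almost every small $\theta$.

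\step{3} Now fix a datum in $\mathcal U_T$. We claim that $\Lambda$ is a homeomorphism from $\{t\le T\}$ onto $[0,T]\times\RR$.

Join two distinct points of $\{t\le T\}$ by a segment. If its direction $(\xi_1,\xi_2)$ has $\xi_1\xi_2\ge0$, then $t$ is monotone on it. Otherwise $x$ is monotone on it. The monotone function is not constant, because singular points are isolated. So $\Lambda$ is injective. Each level set of $t$ is the graph of a continuous function of $X$, and \eqref{cone} shows that $\Lambda$ is proper and onto. This proves the claim.

Put $\bar\n=\n\circ\Lambda^{-1}$, and let $\Sigma$ be the image of the singular points. Off $\Sigma$, the map $\Lambda$ is a local diffeomorphism, $\bar R=\ell/j$, $\bar S=\hat\ell/\hat j$, and \eqref{BL} holds classically. By Lemma \ref{exist}, $\bar R$, $\bar S$ and their first derivatives are bounded outside every neighbourhood of $\Sigma$.

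On a horizontal segment $I$,
\[
\int_I(|\bar R|^2+|\bar S|^2)\,dx=\int_{\Lambda^{-1}(I)}e\,|dX|+\hat e\,|dY| .
\]
Both $X$ and $Y$ are monotone along $\Lambda^{-1}(I)$, so this integral is uniformly small for short segments near $\Sigma$. Hence $(\bar R,\bar S)$ is continuous in time with values in $L^2_{loc}$, and \eqref{BL} holds in distributions across the singular times. Add the two energy laws. Integration over trapezoids shows that the energy is finite, and a cutoff in $x$ then gives equality in \eqref{EI}. In particular, $(\bar\n,\bar\n_t)$ is continuous in time with values in $\X^1$.

\step{4} We record the property of singular points that gives uniqueness. Let $(t_0,x_0)\in\Sigma$ and $p=\bar\n(t_0,x_0)$. \emph{There is a vector $\nu\perp p$ with $\nu\cdot\om(p)=1$ such that}
\begin{equation}\label{one}
|\nu\cdot\bar R|+|\nu\cdot\bar S|+|\bar\n-p|\,(|\bar R|+|\bar S|)\le C\qquad\text{\emph{for $t=t_0$ and $x\neq x_0$ near $x_0$.}}
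\end{equation}

Suppose that $j=0$ at the corresponding point $(X_0,Y_0)$. There,
\[
2c\,\ell_Y=-e\hat j\,\om .
\]
Nondegeneracy gives $\hat j\ne0$, so $\bar S$ is bounded nearby. It also shows that $\om(p)$ and $\ell_X$ are linearly independent. Choose $\nu\perp p$ with $\nu\cdot\ell_X=0$ and $\nu\cdot\om(p)=1$.

Let $\rho$ be the distance to $(X_0,Y_0)$. Then $|\ell|$ is comparable to $\rho$, and $j=|\ell|^2/e$ is comparable to $\rho^2$. Since $t_X=0<t_Y$ at $(X_0,Y_0)$, we have $Y-Y_0=O(\rho^2)$ on the curve $t=t_0$. On that curve $\nu\cdot\ell=O(\rho^2)$ and $\n-p=O(\rho)$. This proves \eqref{one}.

\step{5} It remains to produce stable blowup for $k=2$. Choose $p$ with $\om_0=\om(p)\ne0$. Take $\n_0=p$ on a long interval around $0$, and take $\vv_0=\psi(x/\e)$ with $\psi\in C_c^\infty(\RR;T_p\mathbb S^2)$. Compare with $\vv_0=0$ by Lemma \ref{thin}. As $\e\to0$, the function $P(\e y,2c(p)t')$ converges, uniformly for bounded $y$ and $0<t'\le T$, to a limit with
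\[
e=|\psi(y)|^2\exp(-\mu t'),\qquad
\ell=\exp(-\mu t'/2)\bigl(\psi(y)-|\psi(y)|^2\,\kappa(t')\,\om_0\bigr).
\]
Here $\kappa(t')=\int_0^{t'}\exp(-\mu z/2)\,dz$. Also $\n\to p$ and $t\to t'$. Choose $\psi$ so that
\[
\psi/|\psi|^2=\kappa(T/2)\,\om_0+y\,p\times\om_0\qquad\text{near }y=0 .
\]
The limit $\ell$ then has a nondegenerate zero at $(y,t')=(0,T/2)$, and $e>0$ there. By degree theory, the projection of $\ell$ on $T_p\mathbb S^2$ still has a zero nearby for small $\e$, and for all data close to this one in $\X^s$. As $\ell\perp\n$, at that zero $\ell=0$ and $j=0$. For data in $\mathcal U_T$, the function $|\bar R|^2=e/j$ is therefore unbounded. This proves Theorem \ref{T1}. If $\n_*\equiv p$, we can take $\n_0\equiv p$, and the energy is $O(\e)$. \qed

\section{Weak solutions near a singular point}\label{S5}

Let $\bar\n$ be as in Theorem \ref{T1}. Fix a time $t_0\in[0,T)$ and translate it to $0$. Let $\n^m$ be weak solutions on a common time interval such that, as $m\to\infty$,
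\begin{equation}\label{hyp}
\begin{gathered}
(\n^m,\n^m_t)(0)\to(\bar\n,\bar\n_t)(0)\quad\text{in }\X^1,\\
\En^m(t)+\mu\int_0^t\!\!\int|\n_t^m|^2\le\En^m(0)+o(1)\quad\text{uniformly in }t .
\end{gathered}
\end{equation}

\begin{prop}\label{P}
There is $\tau'>0$ such that $\n^m\to\bar\n$ locally uniformly on $[0,\tau']\times\RR$.
\end{prop}

The proof occupies this section and the next. The number $\tau'$ will not depend on any subsequence. So we may assume that $\n^m\to\n$ locally uniformly, and that $(R^m,S^m)(t)\rightharpoonup(R,S)(t)$ for every $t$. Here $R,S=\n_t\pm c(\n)\n_x$ are weakly continuous in time.

Let $x_1,\dots,x_N$ be the singular points of $\bar\n$ at time $0$; there may be none. In this section we work near one of them, $x_i$. Let $p,\nu$ be as in \eqref{one}, and put
\[
\om_0=\om(p),\qquad I_\rho=(x_i-\rho b,\,x_i+\rho b),\qquad \Pi_\rho=(0,\tau)\times I_\rho .
\]
We choose three small constants in order, common to all $i$. First comes $\delta$, which depends on $\om_0$ and $\nu$. Next comes $b$, and then $\tau\le b/C_U$. We require that the intervals $I_8$ be disjoint, that \eqref{one} hold on them, and that $\bar\n$ have no singular point in $0<t\le\tau$. By uniform H\"older continuity we can also arrange that
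\[
|\n^m-p|\le\delta\quad\text{on }\Pi_8\text{ for large }m .
\]
In computations with a single $\n^m$ we drop the index $m$.

\subsection{A multiplier}
Put $\sigma=c(\n)^{-1/2}$. Then $\p_-\sigma=-2(\om\cdot S)\sigma$, so
\begin{equation}\label{sig}
L_-(\sigma f)=\sigma\bigl(\p_-f-2(\om\cdot R)f\bigr).
\end{equation}
For a vector $\nu'\perp p$, define
\[
\xi(\n)=\nu'+2(\nu'\cdot\n)\,\om_0-2(\nu'\cdot\om_0)(\n-p),\qquad r=\xi(\n)\cdot R .
\]
By \eqref{V} and $\p_-\n=S$,
\begin{multline*}
\p_-r-2(\om\cdot R)r=-(\xi\cdot\om)(|R|^2+|S|^2)-\tfrac\mu2\,\xi\cdot(R+S)\\
+\bigl[(D\xi\,S)\cdot R-2(\om\cdot R)(\xi\cdot S)+(2\xi\cdot\om-\xi\cdot\n)\,R\cdot S\bigr].
\end{multline*}
The field $\xi$ was chosen so that the bilinear form in brackets vanishes at $\n=p$. Hence, on $\Pi_8$,
\begin{equation}\label{mult}
\p_-r-2(\om\cdot R)r\le-(\nu'\cdot\om_0-C\delta)(|R|^2+|S|^2)+C(|R|+|S|).
\end{equation}

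\subsection{Higher integrability}
Estimates of the following kind were found by Zhang and Zheng \cite{ZZ03,ZZ05} for their approximate planar solutions. Here we need one for all weak solutions.

\begin{lem}\label{int}
The sequences $R^m,S^m$ are bounded in $L^{11/4}(\Pi_7)$, and
\[
\Gamma^m=\la R^m\ra\la S^m\ra\bigl(\la R^m\ra+\la S^m\ra\bigr)
\]
is bounded in $L^{77/72}(\Pi_6)$.
\end{lem}

\begin{proof}
Take $\nu'=\om_0$. For $K\ge1$ let
\[
g(z)=\Bigl(\frac{1+z}{1+z/K}\Bigr)^{3/8},\qquad\text{so that}\quad 0\le2zg'(z)\le\tfrac34g(z).
\]
We evaluate $g$ at $z=|R|^2$. Lemma \ref{ren} applies to $Rg$. Use \eqref{RV} and $r\,(\om\cdot R)=(\om_0\cdot R)^2+O(\delta|R|^2)$ to get
\[
r\,\p_-g\le g\bigl[\tfrac34|\om_0|^2|R|^2+C\delta(|R|^2+|S|^2)+C(|R|+|S|)\bigr].
\]
With \eqref{sig} and \eqref{mult}, for small $\delta$ this gives
\[
L_-(\sigma rg)\le\sigma g\bigl[C-\tfrac18|\om_0|^2(|R|^2+|S|^2)\bigr].
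\]
Test with a cutoff in $x$. Since $|rg|\le C\la R\ra^2$, the other terms are controlled by the energy. Letting $K\to\infty$, we find
\begin{equation}\label{hi}
\iint_{\Pi_7}\la R\ra^{3/4}(|R|^2+|S|^2)\le C .
\end{equation}

Next we use an interaction potential. Let $\chi\in C_c^\infty(I_7)$ be nonnegative and equal to $1$ on $I_6$. Put
\[
f=\chi\la R\ra g(|R|^2),\qquad \hat f=\chi\la S\ra g(|S|^2).
\]
These are bounded in $L^\infty_tL^1_x$. By Lemma \ref{ren} and \eqref{hi}, $L_-f$ and $L_+\hat f$ are bounded in $L^1$. All bounds are uniform in $K$ and $m$. The primitive $F=\int_{-\infty}^x\hat f$ satisfies
\[
\p_-F=-2c\hat f+\int_{-\infty}^xL_+\hat f .
\]
Testing the equation for $f$ with $F$ gives $\iint f\hat f\le C$. Thus $\la R\ra\la S\ra$ is bounded in $L^{7/4}(\Pi_6)$. The bound on $\Gamma^m$ follows from $\frac47+\frac4{11}=\frac{72}{77}$.
\end{proof}

\subsection{The one-sided bound}
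From now on $\xi$ and $r$ are defined with $\nu'=\nu$. By \eqref{one} there is $M>0$ such that $\xi(\bar\n)\cdot\bar R\le M$ on $I_8$ at time $0$. Put
\[
f^m=\sigma(\n^m)\bigl(\xi(\n^m)\cdot R^m-M-t/\tau\bigr).
\]
By \eqref{sig} and \eqref{mult}, $L_-f^m\le\sigma(-\frac12|R^m|^2+C-1/\tau)$, where $C$ does not depend on $\tau$. So for small $\tau$ there is $\kappa>0$ such that
\begin{equation}\label{sub}
L_-f^m\le-\kappa(1+|R^m|^2)\qquad\text{on }\Pi_8 .
\end{equation}
Lemma \ref{ren} gives $L_-f^m_+\le0$. Integrate over a trapezoid whose sides move inward with speed $C_U$. By \eqref{hyp},
\begin{equation}\label{plus}
\sup_{0<t<\tau}\int_{I_6}f^m_+(t)\,dx\le\int_{I_8}f^m_+(0)\,dx\longrightarrow0 .
\end{equation}

\subsection{The limit system}
Pass to a subsequence so that $|R^m|^2\rightharpoonup E$ and $|S^m|^2\rightharpoonup\hat E$ in $L^{11/8}(\Pi_6)$. Then $E\ge|R|^2$ and $\hat E\ge|S|^2$. For the limit we write $W=(1,R,E)$ and $\hat W=(1,S,\hat E)$.

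Let $F,\hat F\in C^1$ be bounded, with bounded gradients. Then $L_-F(R^m)$ and $L_+\hat F(S^m)$ are bounded in $L^1$ and in $W^{-1,\infty}$, hence precompact in $H^{-1}_{loc}$. By the div-curl lemma \cite{Mu}, the weak limit of $F(R^m)\hat F(S^m)$ is the product of the weak limits. We may truncate positive and negative parts, and Lemma \ref{int} makes the truncation errors uniformly small. Therefore
\[
B(W^m,\hat W^m)\rightharpoonup B(W,\hat W)\qquad\text{in }L^1(\Pi_6).
\]
So the first two components of \eqref{BL} hold in the limit. Define the distributions
\[
\D_-=L_-E-B_2(W,\hat W),\qquad \D_+=L_+\hat E-B_2(\hat W,W).
\]
They are the limits of the corresponding distributions $\D^m_\pm$ for $\n^m$.

The right side of the equation for $f^m$ is quadratic, so it is bounded in $L^{11/8}$. Hence $f=\sigma(\xi\cdot R-M-t/\tau)$ has $L_-f\in L^1(\Pi_6)$. By \eqref{sub} and \eqref{plus},
\begin{equation}\label{flim}
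f\le0,\qquad L_-f\le-\kappa(1+E)\qquad\text{on }\Pi_6 .
\end{equation}

\subsection{No energy is lost}

\begin{lem}\label{noloss}
We have $\D_\pm\ge0$ on $\Pi_6$. On any open set where $\D_\pm=0$, the functions $E$ and $\hat E$ belong to $L^{3/2}_{loc}$.
\end{lem}

\begin{proof}
\step{1} Put $\zeta=R/|R|^2$. For $h\in C_c^\infty(\RR^{k+1})$ let $F(R)=|R|^2h(\zeta)$. The function $F(R)-h(0)|R|^2$ is $C^1$ with bounded gradient. So Lemma \ref{ren} and \eqref{RV} give
\[
L_-F(R)=h(0)\D^m_-+h(\zeta)B_2+|R|^2\,\nabla h(\zeta)\cdot(D\zeta\,V).
\]
The leading part of $V$ is $V_0=2(\om\cdot R)R-|R|^2\om$, and $D\zeta\,V_0=-\om$. Moreover $|D\zeta|=|R|^{-2}$ and $|R||V-V_0|\le C\Gamma^m$. Hence
\begin{equation}\label{hform}
h(0)\D^m_-=|R|^2\,\om\cdot\nabla h(\zeta)+L_-F(R)+O\bigl((|h|+|\zeta||\nabla h|)\,\Gamma^m\bigr).
\end{equation}

\step{2} We construct a function that increases in the direction $\om$ and lives in a narrow cone. Let
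\[
\uu=\om_0/|\om_0|,\qquad z_\perp=z-(\uu\cdot z)\uu,\qquad A=12|\nu||\om_0|\ge12 .
\]
Let $\eta$ be smooth and nondecreasing, zero on $(-\infty,\frac12]$ and constant on $[2,\infty)$, with $\eta(1)=1$ and $\eta'(1)>0$. Define
\[
h_0(z)=\eta(\vartheta(z)),\qquad\vartheta(z)=\frac{A+\uu\cdot z}{A\la z_\perp\ra}.
\]
For small $\delta$ and $|\n-p|\le\delta$, there is $a>0$ such that
\begin{itemize}
\item[(a)] $h_0(0)=1$ and $h_0+|z||\nabla h_0|\le C$;
\item[(b)] $\om\cdot\nabla h_0\ge0$ everywhere, and $\om\cdot\nabla h_0\ge a$ for $|z|\le a$;
\item[(c)] $\xi(\n)\cdot z\ge|z|/(8|\om_0|)$ if $z\in\operatorname{supp}h_0$ and $|z|\ge2A$.
\end{itemize}
Indeed, where $\frac12\le\vartheta\le2$ we have $|z|\le C\la z_\perp\ra$, $|\nabla\vartheta|\le C/\la z_\perp\ra$, and
\[
\om\cdot\nabla\vartheta\ge\frac{\om\cdot\uu-2A|\om_\perp|}{A\la z_\perp\ra}>0 .
\]
This gives (a) and (b). On the support of $h_0$ we have $\uu\cdot z\ge\frac A2|z_\perp|-A$. If also $|z|\ge2A$, then $|z_\perp|\le3|z|/A$ and $\uu\cdot z\ge|z|/2$. Thus $\nu\cdot z\ge|z|/(4|\om_0|)$, which gives (c).

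\step{3} Let $\chi\ge0$ be a cutoff, equal to $1$ near $0$ and supported in the ball of radius $\bigl(8|\om_0|(M+2)\bigr)^{-1}$. Take $h(\zeta)=h_0(K\zeta)\chi(\zeta)$ with $K$ large.

If $\zeta\in\operatorname{supp}h$, then by (c) either $|R^m|>K/(2A)$, or $\xi\cdot R^m\ge M+2$. In the second case $f^m\ge\sigma$. By the energy bound and \eqref{plus}, the set $\{\zeta\in\operatorname{supp}h\}\cap\Pi_6$ has measure at most $CK^{-2}+o(1)$. By Lemma \ref{int}, the integral of $\Gamma^m$ over this set is at most $CK^{-10/77}+o(1)$.

Test \eqref{hform} with $0\le\phi\in C_c^\infty(\Pi_6)$. By (a), the last term is controlled by that integral, uniformly in $K$. So are the term $L_-F(R)$ and the term containing $\nabla\chi$. By (b), we obtain
\begin{equation}\label{key}
\la\D_-,\phi\ra\ \ge\ aK\limsup_{m\to\infty}\iint_{|R^m|\ge K/a}\phi\,|R^m|^2\ -\ C_\phi K^{-10/77}.
\end{equation}
Letting $K\to\infty$ shows that $\D_-\ge0$.

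If $\D_-=0$ near the support of $\phi$, then \eqref{key} and convexity give
\[
\iint\phi\,(E-\lambda^2)_+\le C\lambda^{-1-10/77}\qquad\text{for large }\lambda .
\]
Integrating in $\lambda$ gives $\iint\phi E^{3/2}<\infty$. The argument for $\D_+$ and $\hat E$ is the same, because \eqref{one} includes $\bar S$.
\end{proof}

\section{Uniqueness and stability: Proof of Theorem \ref{T2}}\label{S6}

Steps 1--3 complete the proof of Proposition \ref{P}.

\step{1} We show that no energy is created, and that $\n=\bar\n$ away from the singular points. For $0<\e\le b$, let $\psi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,3\e]$ and to $0$ on $[4\e,\infty)$. Put
\[
\phi(t,x)=1-\sum_i\psi(|x-x_i|-C_Ut),\qquad 0\le t\le\tau .
\]
Then $\phi_t+C_U|\phi_x|\le0$, and $1-\phi$ is supported within distance $5b$ of the points $x_i$. On the support of $\phi$, the functions $\bar R,\bar S$ and their first derivatives are bounded.

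For a weight $w$, define the energy production of $\n^m$ by
\begin{multline*}
D^m_t(w)=\Bigl[\int w\,(|R|^2+|S|^2)\,dx\Bigr]_0^t\\
-\int_0^t\!\!\int\Bigl(|R|^2\p_-w+|S|^2\p_+w-\mu w|R+S|^2\Bigr)dx\,dt' .
\end{multline*}
By \eqref{hyp}, $D^m_t(1)\le o(1)$.

We now compute the relative energy. Let $\bar V$ and $\hat{\bar V}$ denote $V$ and $\hat V$ for $\bar\n$. On the support of $\phi$, the equations for $R^m$ and $S^m$ give
\begin{multline*}
L_-|R-\bar R|^2+L_+|S-\bar S|^2=\bigl[L_-|R|^2+L_+|S|^2+\mu|R+S|^2\bigr]\\
+\mathcal P+2(c-\bar c)\bigl[(R-\bar R)\cdot\bar R_x-(S-\bar S)\cdot\bar S_x\bigr],
\end{multline*}
where
\[
\mathcal P=2(R-\bar R)\cdot(V-\bar V)+2(S-\bar S)\cdot(\hat V-\hat{\bar V})-c_x\bigl(|R-\bar R|^2-|S-\bar S|^2\bigr).
\]
Put $H=|R-\bar R|^2+|S-\bar S|^2+|\n^m-\bar\n|^2$. For bounded $(R,S)$, clearly $|\mathcal P|\le CH$. By \eqref{RV}, the cubic terms in $\mathcal P$ cancel, so the same bound holds for large $(R,S)$. Also $\p_t|\n^m-\bar\n|^2\le CH$. Thus $y^m(t)=\int\phi H\,dx$ satisfies
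\[
y^m(t)\le y^m(0)+C\int_0^ty^m+D^m_t(\phi).
\]
Since $D^m_t(\phi)=D^m_t(1)-D^m_t(1-\phi)$, this gives
\begin{equation}\label{gr}
y^m(t)+D^m_t(1-\phi)\le C\int_0^ty^m+o(1).
\end{equation}

Along a subsequence, $y^m$ and $D^m_t(1-\phi)$ converge weakly-$*$ in $L^\infty(0,\tau)$, to limits $y\ge0$ and $D_t$. The function $D_t$ is given by the same formula, with $E,\hat E$ in place of $|R|^2,|S|^2$ for $t>0$. By Lemma \ref{noloss}, its derivative is the nonnegative measure obtained by integrating $(1-\phi)(\D_-+\D_+)$ in $x$.

We have $E\ge|R|^2$ and $\hat E\ge|S|^2$, and $(R,S)(t)\rightharpoonup(\bar R,\bar S)(0)$ as $t\to0$. So the essential limit of $D_t$ at $t=0$ is nonnegative. Therefore \eqref{gr} yields, for almost every $t$,
\[
y(t)+\int_{(0,t)\times\RR}(1-\phi)\,d(\D_-+\D_+)\le C\int_0^ty .
\]
By Gronwall's inequality both terms on the left vanish. Taking first $\e=b$, and then $\e\to0$, we conclude that
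\begin{gather}
\D_-=\D_+=0\quad\text{on each }\Pi_3,\label{cons}\\
\n=\bar\n\quad\text{where $0\le t\le\tau$ and $|x-x_i|>C_Ut$ for all $i$.}\label{out}
\end{gather}
If there is no singular point at time $0$, then $\phi=1$ and the proposition is proved.

\step{2} We show that $E$ and $\hat E$ are bounded for positive times. By \eqref{cons}, the whole system \eqref{BL} holds on $\Pi_3$. By Lemma \ref{noloss}, $E,\hat E\in L^{3/2}_{loc}$ there, and hence $c_x\in L^3_{loc}$. So Lemma \ref{ren}, with $q=3$, now applies to the energy densities themselves.

Let $\chi\in C_c^\infty(I_3)$ be nonnegative and equal to $1$ on $I_2$. Put $\Phi=\int_{-\infty}^x\chi\hat E$, which is bounded. On $\Pi_2$,
\[
\p_-\Phi\le-2C_L\hat E+a(t),\qquad |L_-(1+E)|\le C(1+E)(1+\hat E),
\]
where $0\le a\in L^1(0,\tau)$, because $B_2\in L^1(\Pi_6)$. Hence, for large $C_1$,
\[
\lambda=\log(1+E)+C_1\Bigl(\Phi-t-\int_0^ta\Bigr)\qquad\text{satisfies}\qquad\p_-\lambda\le c_x .
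\]
Apply Lemma \ref{ren} to truncations of the exponential, and use that $c_x\exp\lambda\in L^1_{loc}$. By monotone convergence, $L_-\exp\lambda$ is a nonpositive, locally integrable function. Let $G$ be a small constant multiple of $\exp\lambda$, so that
\[
C^{-1}(1+E)\le G\le\kappa(1+E),\qquad L_-G\le0 .
\]

Put $\Psi=tG+f$. By \eqref{flim},
\[
L_-\Psi\le G-\kappa(1+E)\le0,\qquad \Psi_+\le tG .
\]
So $L_-\Psi_+\le0$ and $\int_{I_2}\Psi_+(t)\,dx\le Ct$. Integrate over trapezoids whose bases tend to $t=0$. This gives $\Psi\le0$ on $\Pi_1$, and so
\[
t(1+E)\le C|f|\le C\sqrt{1+E}.
\]
The same argument applies to $\hat E$, and we obtain
\begin{equation}\label{bdd}
E+\hat E\le C/t^2\qquad\text{on }\Pi_1 .
\end{equation}

\step{3} We identify $\n$ near $x_i$. Let $J=[x_i-b',x_i+b']$ with $b'<\min(b,C_L\tau/2)$. Take $b'$ so small that the $L^1(J)$ norm of the pair $(W,\hat W)$ of $\bar\n$ at time $0$ is less than $\e_0$.

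By \eqref{hyp} and weak lower semicontinuity, for almost every $t_1$,
\[
\int_\RR(|R|^2+|S|^2)(t_1)\,dx+\int_J(E-|R|^2+\hat E-|S|^2)(t_1)\,dx\le\int_\RR(|\bar R|^2+|\bar S|^2)(0)\,dx .
\]
Let $t_1\to0$ through such times. Weak convergence and this inequality force $(R,S)(t_1)\to(\bar R,\bar S)(0)$ strongly in $L^2$, and they force the second integral to tend to zero. Thus the traces of $(W,\hat W)$ for $\n$ and for $\bar\n$ at time $t_1$ have the same limit in $L^1(J)$.

For $t_1<\tau/2$, the characteristic triangles over $\{t_1\}\times J$ are compact subsets of $\Pi_1$. By \eqref{cons} and \eqref{bdd}, Lemma \ref{comp} applies to $\n$ and $\bar\n$ on them. Its constant does not depend on $t_1$. Since $\bar\n$ is uniformly continuous, letting $t_1\to0$ gives
\[
\n=\bar\n\qquad\text{where }|x-x_i|+C_Ut<b' .
\]
With \eqref{out}, this proves Proposition \ref{P}, for $\tau'=b'/(3C_U)$.

\step{4} We can now prove Theorem \ref{T2}, using the original time variable. Let $t_0$ be the supremum of the times up to which $\n^m\to\bar\n$ locally uniformly. By equicontinuity, this convergence holds on $[0,t_0]\times\RR$.

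Let $t_m\to t$ in $[0,t_0]$. Then $(R^m,S^m)(t_m)\rightharpoonup(\bar R,\bar S)(t)$, and $\n^m_t\rightharpoonup\bar\n_t$ in $L^2((0,t_0)\times\RR)$. Both terms on the left of \eqref{EI} are weakly lower semicontinuous, and $\bar\n$ satisfies \eqref{EI} with equality. So each of the two terms converges. In particular, $(R^m,S^m)(t_m)$ converges strongly. It follows that $d_{t_0}(\n^m,\bar\n)\to0$.

The choice $t_m=t_0$ shows that \eqref{hyp} holds with $t_0$ as the initial time. If $t_0<T$, Proposition \ref{P} contradicts the definition of $t_0$. Hence $t_0=T$. Uniqueness follows by taking a constant sequence. \qed

\section{Data of finite energy}\label{S7}

\subsection{Proof of Theorem \ref{T3}}
We use the classical category argument for generic uniqueness. Take $s=4$ in Theorem \ref{T1}. By Baire's theorem, $\mathcal U=\bigcap_{N\ge1}\mathcal U_N$ is dense in $\X^4$. By mollifying and projecting on the sphere, one sees that $\X^4$ is dense in $\X^1$. So $\mathcal U$ is dense in $\X^1$. Data in $\mathcal U$ have global solutions that are continuous in $\X^1$ and satisfy the energy equality.

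Let $\mathcal O_N$ be the set of data in $\X^1$ that have a neighbourhood with the following property: any two admissible weak solutions on $[0,N]$ with data in that neighbourhood satisfy $d_N\le1/N$. This set is open, and it contains $\mathcal U$ by Theorem \ref{T2}. Hence $\mathcal G=\bigcap_N\mathcal O_N$ is a dense $G_\delta$ set.

Approximate a datum of $\mathcal G$ by data in $\mathcal U$. The corresponding solutions form a Cauchy sequence for every $d_T$. Their limit is a weak solution, since \eqref{eq} is quadratic in the first derivatives. It is continuous in $\X^1$ and satisfies the energy equality. Uniqueness and stability follow from the definition of $\mathcal O_N$. \qed

\subsection{Proof of Corollary \ref{C1}}
By Theorem \ref{T2}, any two assignments agree on the dense set $\mathcal U$. So there is at most one continuous assignment.

The solution of \cite{CZ} depends continuously on the data, as recalled in Section \ref{S2}. For smooth data, replace $X$ by $\int_0^X(1+|R_0|^2)$, and relabel $Y$ in the same way with $S_0$. Then \eqref{SL} becomes the system used there: in the variables of \cite{CZ},
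\[
P=p\,(h_1,\vec\ell,1-h_1),\qquad Q=q\,(h_2,\vec m,1-h_2).
\]
So that solution equals $\bar\n$ for data in $\mathcal U$. For general data it is a locally uniform limit of such solutions, and it satisfies \eqref{EI} by weak lower semicontinuity. \qed

\end{document}
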